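\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{hypothesis}[definition]{Hypothesis}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gEnd}{\underline{End}}
\DeclareMathOperator{\gExt}{\underline{Ext}}
\DeclareMathOperator{\gHom}{\underline{Hom}}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\MCM}{MCM}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\QGr}{QGr}
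\DeclareMathOperator{\Tor}{Tor}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\D}{\mathbf{D}}

\begin{document}
\title[Noncommutative resolutions and cluster tilting modules]{Noncommutative resolutions and cluster tilting modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative resolution, isolated singularity, cluster tilting module, commonly graded algebra, local duality}
\subjclass[2020]{14A22, 16S38, 16E65, 16G50}

\begin{abstract}
Li and Wu determined which algebras are resolved by a given commonly graded AS-regular algebra. They also showed that the noncommutative resolutions of a balanced Cohen--Macaulay isolated singularity of dimension $d\geqslant 2$ are the endomorphism rings of its $(d-1)$-cluster tilting modules. We give short proofs of both theorems in their original generality. The proofs rest on one long exact sequence and on a comparison of torsion-free injective modules. They need no Serre duality, ampleness, or classification of equivalences between noncommutative quasi-projective spaces.
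\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For module-finite algebras, Iyama \cite{I} related Van den Bergh's noncommutative crepant resolutions \cite{V2} to cluster tilting modules. Several authors have carried this relation over to algebras that need not be finite over their centers. Amiot, Iyama and Reiten \cite[Section 2]{AIR} obtained cluster tilting modules from idempotents of Calabi--Yau algebras. Ueyama \cite{Ue} and He and Ye \cite{HY} studied endomorphism rings of maximal Cohen--Macaulay (MCM) modules over connected AS-Gorenstein algebras. Li, Shen and Wu \cite{LSW} treated commonly graded AS-Gorenstein isolated singularities by a Morita theory for quotient categories, which has since been extended in \cite{CLW}.

Li and Wu \cite{LW} removed the Gorenstein assumption. They work with the following data; the terminology is recalled in Section \ref{sec-prelim}.

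\begin{hypothesis}\label{hyp}\leavevmode
\begin{itemize}
\item[(H1)] The algebra $B$ is commonly graded, noetherian and AS-regular of dimension $d\geqslant 2$. Put $U=D(R^d\Gamma_B(B))$.
\item[(H2)] The graded $B$-module $M'$ is finitely generated and projective. Put $A=\gEnd_B(M')$ and $M=\gHom_B(M',B)$.
\item[(H3)] The evaluation map $M\otimes_AM'\to B$ has finite-dimensional cokernel.
\end{itemize}
\end{hypothesis}

We reprove their main theorem \cite[Theorem 1.4]{LW} and its companion \cite[Theorems 1.5 and 5.7]{LW}.

\begin{theorem}[Theorems \ref{thm-CM}--\ref{thm-hyp}]\label{main1}
Under Hypothesis \ref{hyp}, put $\Omega=M'\otimes_BU\otimes_BM$.
\begin{itemize}
\item[(1)] The algebra $A$ is a $d$-dimensional balanced CM isolated singularity.
\item[(2)] Its balanced dualizing complex is $\Omega[d]$.
\item[(3)] The module $M_A$ is $(d-1)$-cluster tilting.
\item[(4)] The algebra $A$ is AS-Gorenstein exactly when $\Omega$ is projective over $A$, and exactly when $\Omega$ is projective over $A^o$.
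\end{itemize}
Moreover, Hypothesis \ref{hyp} is equivalent to the following statement: $A$ is a noetherian noncommutative projective coordinate ring, and $B$ is a noncommutative resolution of $A$ given by $(M,M')$.
\end{theorem}

\begin{theorem}[Theorem \ref{thm-converse}]\label{main2}
Let $M$ be an MCM module over a balanced CM isolated singularity $A$ of dimension $d\geqslant2$. Then $M$ is $(d-1)$-cluster tilting if and only if $B=\gEnd_A(M)$ is a noncommutative resolution of $A$ given by $(M,\gHom_A(M,A))$. In that case $B$ is noetherian and AS-regular of dimension $d$.
\end{theorem}

The proofs in \cite{LW} take place mostly in $\qgr A$. They use the noncommutative Serre theorem, the Morita theory of \cite{LSW}, Serre duality for $\D^b(\qgr A)$, the invertibility of the canonical module modulo torsion, and MCM approximations. We replace these by two observations.

First, for $X\in\gr A$ and an MCM module $Y$ with canonical dual $Y^\dagger$, there is an exact sequence
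\[
\gExt^d_{\cA}(\pi X,\pi Y)\longrightarrow D\Tor_1^A(X,Y^\dagger)\longrightarrow\gExt_A^{d+1}(X,Y).
\]
If $\gldim(\qgr A)=d-1$, the left term vanishes. The middle term is bounded above and the right term is bounded below, so the middle term is finite-dimensional. Taking $X$ to be an Auslander transpose shows that stable Hom spaces between MCM modules are finite-dimensional. This is the finiteness needed in Theorem \ref{main2}. The same long exact sequence also gives Theorem \ref{main1}(4).

Second, the functor $-\otimes_BM$ identifies the torsion-free injective $B$-modules with the torsion-free injective $A$-modules. Hence it commutes with local cohomology, which yields the dualizing complex of $A$. It also turns depth over $B$ into the vanishing of Ext over $A$, which yields the cluster tilting property.

Several ingredients are borrowed. The comparison of injective resolutions follows M\"uller's treatment of dominant dimension \cite{Mu}; see also \cite{APT}. The description of stable Hom by the transpose is Auslander's and is familiar from the proof of Auslander--Reiten duality \cite[Chapter 3]{Yo}. The passage from finiteness of stable Hom to noetherianity adapts an argument of He and Ye \cite[Section 3]{HY}. They obtain the finiteness from complete resolutions, using the Gorenstein property. Like \cite{LW}, we rely on the duality theory of Yekutieli \cite{Ye} and Van den Bergh \cite{V1}. No result proved in \cite{LW} is used in our proofs.

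Section \ref{sec-prelim} fixes the definitions. Sections \ref{sec-MCM} and \ref{sec-equiv} develop the two observations, and Section \ref{sec-res} deduces the theorems. Since \cite{Ye,V1} assume connected gradings, an appendix checks the part of their theory that we use in the commonly graded case.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notations and conventions}
All algebras are nonzero $\mathbb Z$-graded algebras over a field $k$. An algebra is \emph{commonly graded} if it is locally finite and bounded below. Noetherian means left and right noetherian; this can be tested on graded one-sided ideals. Throughout this section $A$ is noetherian and commonly graded.

Modules are graded right modules, and left modules are modules over the opposite algebra $A^o$. We write $\Gr A$ for the category of modules and $\gr A$ for the finitely generated ones. The symbols $\gHom$ and $\gExt$ denote the sums over all degree shifts, and $D=\gHom_k(-,k)$. The category $\add_AX$ consists of the summands of finite sums of shifts of $X$. We call $X$ a \emph{generator} if $A\in\add_AX$.

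Let $J$ be the graded Jacobson radical. Each $A/J^n$ is finite-dimensional and $\bigcap_nJ^n=0$ (see \cite[Section 1]{HY}). The category $\gr A$ is Hom-finite, so it is Krull--Schmidt and has minimal projective resolutions. Resolving by finitely generated free modules gives a fact that we use repeatedly: \emph{the spaces $\gExt^i$ and $\Tor_i$ of two finitely generated modules are locally finite and bounded below}. Such a space is therefore finite-dimensional as soon as it is bounded above.

\subsection{Local cohomology and quotient categories}
Let $\Gamma_A(X)=\varinjlim\gHom_A(A/J^n,X)$, the sum of the finite-dimensional submodules of $X$. We call $X$ \emph{torsion} if $\Gamma_A(X)=X$, and \emph{torsion-free} if $\Gamma_A(X)=0$. If $X\in\gr A$, then $X_{\geqslant n}A\cap\Gamma_A(X)=0$ for $n\gg0$. Hence essential extensions of torsion modules are torsion. It follows that each injective module $Q$ is the direct sum of $\Gamma_A(Q)$ and a torsion-free injective module, and that torsion modules are $\Gamma_A$-acyclic.

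Put $\depth_AX=\inf\{i\mid\gExt^i_A(A/J,X)\neq0\}$. A minimal injective resolution shows that this number equals $\inf\{i\mid R^i\Gamma_A(X)\neq0\}$, and that $\depth_AX\geqslant n$ if and only if there is an exact sequence
\begin{equation}\label{eq-depth}
0\to X\to Q^0\to\cdots\to Q^{n-1}\qquad\text{with all $Q^i$ torsion-free and injective.}
\end{equation}
Suppose that $\depth_AA\geqslant d$. By the long exact sequence of $R\Gamma_A$, the $n$-th syzygy of $X\in\gr A$ then has depth at least $\min\{d,\,n+\depth_AX\}$.

The algebra $A$ satisfies $\chi$ (resp.\ $\chi_1$) if $\gExt^i_A(A/J,X)$ is finite-dimensional for all $X\in\gr A$ and all $i$ (resp.\ all $i\leqslant1$).

Let $\QGr A$ and $\qgr A$ be the quotients of $\Gr A$ and $\gr A$ by the torsion modules, with quotient functor $\pi$ and shift $s$. Write $\gExt_{\cA}$ for the graded Ext groups of $\QGr A$. On the subcategory $\qgr A$ of noetherian objects they agree with the Ext groups of $\qgr A$, and $\gldim(\qgr A)$ is the supremum of the $i$ for which $\gExt^i_{\cA}$ is nonzero there. If $Q$ is torsion-free and injective, then $\pi Q$ is injective and $\gHom_{\cA}(\pi X,\pi Q)=\gHom_A(X,Q)$. So, as in \cite[Section 7]{AZ}, an injective resolution $Y\to Q^\bullet$ and its subcomplex $\Gamma_AQ^\bullet$ give a long exact sequence
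\begin{equation}\label{eq-les}
\cdots\to H^i\gHom_A(X,\Gamma_AQ^\bullet)\to\gExt^i_A(X,Y)\to\gExt^i_{\cA}(\pi X,\pi Y)\to\cdots.
\end{equation}

\subsection{Balanced CM algebras}
The algebra $A$ is \emph{balanced CM of dimension $d$} if it has a balanced dualizing complex of the form $\Omega[d]$, where $\Omega$ is a bimodule, called the \emph{canonical module}. Explicitly, this means that the following hold over both $A$ and $A^o$: the module $\Omega$ is finitely generated and has finite injective dimension, the natural map $A\to R\gHom(\Omega,\Omega)$ is an isomorphism, and $R\Gamma(\Omega[d])\cong DA$ as complexes of bimodules. If also $\gldim(\qgr A)=\gldim(\qgr A^o)=d-1$, then $A$ is a \emph{balanced CM isolated singularity}.

We need the following case of the existence theorem and of local duality; see \cite[Theorems 5.1 and 6.3]{V1}, \cite{Ye} and Appendix \ref{app}.

\begin{theorem}[Van den Bergh, Yekutieli]\label{thm-duality}\leavevmode
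\begin{itemize}
\item[(1)] Suppose that, on both sides, $A$ satisfies $\chi$, $\depth A\geqslant d$, and $R^i\Gamma=0$ for $i>d$. Then $A$ is balanced CM of dimension $d$, with canonical module $D(R^d\Gamma_A(A))$.
\item[(2)] Let $A$ be balanced CM of dimension $d$. Then $R\gHom(-,\Omega)$ is a duality between $\D^b(\gr A)$ and $\D^b(\gr A^o)$. For $X\in\gr A$ there are natural isomorphisms of left modules $D(R^{d-i}\Gamma_A(X))\cong\gExt_A^i(X,\Omega)$, and likewise over $A^o$.
\end{itemize}
\end{theorem}

Let $A$ be balanced CM of dimension $d$. Let $\MCM A$ consist of the $X\in\gr A$ with $\depth_AX\geqslant d$, and write $(-)^\dagger=\gHom(-,\Omega)$ on either side. By Theorem \ref{thm-duality}(2), a module $X\in\gr A$ is MCM if and only if $\gExt_A^{i}(X,\Omega)=0$ for all $i>0$. Moreover, $\dagger$ is an exact duality between $\MCM A$ and $\MCM A^o$, and for $X,Y\in\MCM A$ we have
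\begin{equation}\label{eq-dagger}
X^\dagger\cong D(R^d\Gamma_A(X)),\qquad \gExt^i_A(X,Y)\cong\gExt^i_{A^o}(Y^\dagger,X^\dagger).
\end{equation}
For $M\in\MCM A$ put
\begin{align*}
M^\perp&=\{X\in\MCM A\mid\gExt^i_A(M,X)=0\text{ for }0<i<d-1\},\\
{}^\perp M&=\{X\in\MCM A\mid\gExt^i_A(X,M)=0\text{ for }0<i<d-1\}.
\end{align*}
The module $M$ is \emph{$(d-1)$-cluster tilting} if $M^\perp=\add_AM={}^\perp M$. By \eqref{eq-dagger}, this property passes from $M$ to $M^\dagger$.

\subsection{Artin--Schelter properties and noncommutative resolutions}
The algebra $A$ is \emph{AS-Gorenstein of dimension $d$} if it has injective dimension $d$ on both sides, $\gExt^i(S,A)=0$ for $i\neq d$ and each simple left or right module $S$, and the functors $\gExt^d(-,A)$ give a bijection between the simple right modules and the simple left modules. It is \emph{AS-regular} if in addition $\gldim A=d$.

We say that $A$ is a \emph{noncommutative projective coordinate ring} if it satisfies $\chi_1$ and $\depth_AA\geqslant2$. This is the ring-theoretic form of \cite[Definition 2.12]{LW}. The next definition spells out \cite[Definitions 4.11 and 5.3]{LW}, including the meaning given there to ``given by $(M,M')$''.

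\begin{definition}\label{def-res}
Let $A$ be a noetherian noncommutative projective coordinate ring. A noetherian commonly graded AS-regular algebra $B$ is a \emph{noncommutative resolution of $A$ given by $(M,M')$} if ${}_BM_A$ and ${}_AM'_B$ are finitely generated on both sides and form a graded Morita context with the following properties.
\begin{itemize}
\item[(R1)] The natural maps $A\to\gEnd_B(M')$, $M\to\gHom_B(M',B)$, $B\to\gEnd_A(M)$ and $M'\to\gHom_A(M,A)$ are bijective, and $M_A$ and $M'_B$ have depth at least $2$.
\item[(R2)] The functors $-\otimes_AM'$ and $-\otimes_BM$ induce quasi-inverse equivalences between $(\qgr A,s)$ and $(\qgr B,s)$.
\item[(R3)] The module $M'_B$ is projective; equivalently, $M_A$ is a generator.
\end{itemize}
\end{definition}

\section{MCM modules and noncommutative isolated singularities}\label{sec-MCM}

In this section $A$ is balanced CM of dimension $d$, with canonical module $\Omega$. We rewrite \eqref{eq-les} and draw two consequences.

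\begin{lemma}\label{lem-les}
For $X\in\gr A$ and $Y\in\MCM A$ there is a natural exact sequence
\[
\gExt^{i-1}_{\cA}(\pi X,\pi Y)\to D\Tor^A_{i-d}(X,Y^\dagger)\to\gExt^i_A(X,Y)\to\gExt^i_{\cA}(\pi X,\pi Y).
\]
\end{lemma}
\begin{proof}
Let $Q^\bullet$ be a minimal injective resolution of $Y$. Then $\Gamma_AQ^\bullet$ is an injective resolution of $R^d\Gamma_A(Y)\cong D(Y^\dagger)$, starting in cohomological degree $d$. So the first term of \eqref{eq-les} is $\gExt_A^{i-d}(X,D(Y^\dagger))\cong D\Tor^A_{i-d}(X,Y^\dagger)$.
\end{proof}

\begin{proposition}\label{prop-Gor}
The following are equivalent: $A$ is AS-Gorenstein; $\Omega_A$ is projective; ${}_A\Omega$ is projective.
\end{proposition}
\begin{proof}
For a simple module $S$ we have $\pi S=0$. So Lemma \ref{lem-les} gives isomorphisms of left modules
\begin{equation}\label{eq-Gor}
\gExt^i_A(S,A)\cong D\Tor^A_{i-d}(S,\Omega).
\end{equation}
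If $A$ is AS-Gorenstein, its dimension is $\depth_AA=d$. Thus $\Tor_1^A(S,\Omega)=0$ for every simple $S$, and ${}_A\Omega$ is projective. By symmetry, so is $\Omega_A$.

Conversely, suppose that $\Omega_A$ is projective; the other case is symmetric. Since $\gEnd_A(\Omega)=A$, the categories $\add_A\Omega\subseteq\add_AA$ have the same finite number of indecomposable objects up to isomorphism and shift. Hence they coincide, and $\Omega$ is an invertible bimodule by Morita's theorem. In particular $A$, like $\Omega$, has injective dimension $d$ on both sides. By \eqref{eq-Gor} and its left version, $\gExt^i(-,A)$ vanishes on simple modules for $i\neq d$. For $i=d$ it is given by $S\mapsto D(S\otimes_A\Omega)\cong\gHom_{A^o}(\Omega,DS)$ and by $S'\mapsto D(\Omega\otimes_AS')$. As $\Omega$ is invertible, these maps preserve simplicity and are mutually inverse.
\end{proof}

\begin{proposition}\label{prop-finite}
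Let $A$ be a balanced CM isolated singularity and let $N\in\MCM A$.
\begin{itemize}
\item[(1)] For $L\in\MCM A$, the natural map $L\otimes_A\gHom_A(N,A)\to\gHom_A(N,L)$ has finite-dimensional cokernel.
\item[(2)] For $X\in\gr A$ and $i\geqslant1$, the space $\gExt^i_A(N,X)$ is finite-dimensional.
\item[(3)] The algebra $\gEnd_A(N)$ is commonly graded and noetherian.
\end{itemize}
\end{proposition}
\begin{proof}
(1) Let $Z\in\gr A^o$. Apply Lemma \ref{lem-les} over $A^o$ to $Z$ and $L^\dagger$, with $i=d+1$. Since $\gldim(\qgr A^o)=d-1$, we obtain an embedding
\[
D\Tor_1^A(L,Z)\hookrightarrow\gExt^{d+1}_{A^o}(Z,L^\dagger).
\]
The source is bounded above, and the target is locally finite and bounded below. So $\Tor_1^A(L,Z)$ is finite-dimensional.

Now choose a finite free presentation $P_1\to P_0\to N\to0$. Write $(-)^*=\gHom_A(-,A)$, and define $Z$ by the exact sequence $0\to N^*\to P_0^*\to P_1^*\to Z\to0$. Then $\Tor_1^A(L,Z)$ is the homology of
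\[
L\otimes_AN^*\to L\otimes_AP_0^*\to L\otimes_AP_1^*.
\]
The kernel of the second map is $\gHom_A(N,L)$, so this homology is the cokernel in question.

(2) Suppose first that $X$ is MCM. Applying $\dagger$ to a surjection from a finitely generated free module onto $X^\dagger$ gives an exact sequence
\[
0\to X\to W\to L\to0,\qquad W\in\add_A\Omega,\quad L\in\MCM A.
\]
As $\gExt^1_A(N,W)=0$, the space $\gExt^1_A(N,X)$ is the cokernel of $\gHom_A(N,W)\to\gHom_A(N,L)$. The maps coming from $L\otimes_AN^*$ lift to $W$. So $\gExt^1_A(N,X)$ is finite-dimensional by (1). The syzygies of $N$ are MCM, so the same holds for all $i\geqslant1$.

For general $X$, take $0\to X'\to P\to X\to0$ with $P$ finitely generated and free. The exact sequence $\gExt^i_A(N,P)\to\gExt^i_A(N,X)\to\gExt^{i+1}_A(N,X')$ reduces the claim to $X'$. After $d$ such steps we reach an MCM module.

(3) The algebra $B=\gEnd_A(N)$ is locally finite and bounded below. Let $\mathfrak a$ be a graded right ideal, and put $X=\sum_{f\in\mathfrak a}f(N)$. As $N$ is noetherian, finitely many homogeneous $f_j\in\mathfrak a$ define a surjection $\bigoplus_jN(-\deg f_j)\to X$. Let $K$ be its kernel. Then
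\[
\textstyle\sum_jf_jB\subseteq\mathfrak a\subseteq\gHom_A(N,X)\quad\text{and}\quad\gHom_A(N,X)\big/\sum_jf_jB\hookrightarrow\gExt_A^1(N,K).
\]
By (2), $\mathfrak a$ is finitely generated. The same argument applies to $B^o\cong\gEnd_{A^o}(N^\dagger)$.
\end{proof}

\section{Equivalences induced by projective modules}\label{sec-equiv}

In this section $B$ is any noetherian commonly graded algebra, and $M'$, $A$, $M$ are as in (H2). Consider the functors
\[
F=-\otimes_BM\cong\gHom_B(M',-),\qquad T=-\otimes_AM',\qquad G=\gHom_A(M,-).
\]
The functor $F\colon\Gr B\to\Gr A$ is exact, with left adjoint $T$ and right adjoint $G$. We have $FB=M$ and $FM'=M'\otimes_BM\cong A$. The last isomorphism shows that $X\to FTX$ and $FGX\to X$ are isomorphisms. Therefore
\begin{equation}\label{eq-units}
F\text{ kills the kernels and cokernels of }TFY\to Y\text{ and }Y\to GFY.
\end{equation}
It also kills $\Tor_1^A(X,M')$, because $F\Tor_1^A(X,M')\cong\Tor_1^A(X,A)$.

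\emph{For the rest of the section, assume} (H3). Thus the image $I$ of $M\otimes_AM'\to B$ has finite codimension. If $FY=0$, then $YI=0$, since $YI$ is the image of $TFY\to Y$. So every module killed by $F$ is torsion. The assumptions are left-right symmetric: they also hold for the projective $B^o$-module $M$, whose dual is $M'$ and whose endomorphism ring is $A^o$.

Parts (1) and (2) of the next lemma are standard; compare \cite[Section 2]{AIR} and \cite{MU}.

\begin{lemma}\label{lem-functors}\leavevmode
\begin{itemize}
\item[(1)] The algebra $A$ is commonly graded and noetherian, and $M$ and $M'$ are finitely generated on both sides. Both $F$ and $T$ preserve finitely generated modules and torsion modules.
\item[(2)] $F$ and $T$ induce quasi-inverse equivalences between $(\qgr B,s)$ and $(\qgr A,s)$.
\item[(3)] $F$ and $G$ restrict to quasi-inverse equivalences between the torsion-free injective modules over $B$ and over $A$.
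\item[(4)] There are natural isomorphisms $R^i\Gamma_A(FY)\cong F(R^i\Gamma_B(Y))$ for $Y\in\Gr B$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The algebra $A$ is commonly graded because $M'\in\gr B$. A submodule $X\subseteq FY$ is recovered by applying $F$ to the image of $TX\to Y$. Hence $FY$ is noetherian whenever $Y$ is. In particular $A_A$ and $M_A$ are noetherian, and by symmetry so are ${}_AA$ and ${}_AM'$. Tensoring with a bimodule that is finitely generated on both sides preserves finite generation, finite dimension and direct limits. This gives the last assertion.

(2) The functor $\pi T$ is exact because $\Tor_1^A(X,M')$ is torsion. So $F$ and $T$ both descend to the quotient categories, where they are quasi-inverse by \eqref{eq-units}.

(3) Let $Q$ be a torsion-free injective $B$-module. The functor $\gHom_B(-,Q)$ is exact and kills torsion modules, in particular $\Tor_1^A(X,M')$. Hence $\gHom_A(-,FQ)\cong\gHom_B(T-,Q)$ is exact and kills torsion modules. This says that $FQ$ is torsion-free and injective. Likewise, the isomorphism $\gHom_B(-,GQ')\cong\gHom_A(F-,Q')$ shows that $G$ preserves torsion-free injective modules.

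By \eqref{eq-units}, the map $Q\to GFQ$ has torsion kernel, so it is a split monomorphism. Its cokernel is a torsion summand of a torsion-free module, and is therefore zero.

(4) Write an injective $B$-module as $Q=\Gamma_B(Q)\oplus Q_1$. Then $F\Gamma_B(Q)$ is torsion, and $FQ_1$ is torsion-free and injective. So $FQ$ is $\Gamma_A$-acyclic and $\Gamma_A(FQ)=F\Gamma_B(Q)$. Apply this to an injective resolution of $Y$.
\end{proof}

\begin{proposition}\label{prop-depth}
Let $d\geqslant2$. Then $F$ and $G$ restrict to quasi-inverse equivalences between $\{Y\in\Gr B\mid\depth_BY\geqslant d\}$ and
\[
\{X\in\Gr A\mid\depth_AX\geqslant d\text{ and }\gExt_A^i(M,X)=0\text{ for }0<i<d-1\}.
\]
\end{proposition}
\begin{proof}
For $Y$ in the first category, take $0\to Y\to Q^0\to\cdots\to Q^{d-1}$ as in \eqref{eq-depth}. By Lemma \ref{lem-functors}(3), applying $F$ gives such a sequence for $FY$, and applying $G$ to its injective terms returns $Q^0\to\cdots\to Q^{d-1}$. Thus $\depth_AFY\geqslant d$, the map $Y\to GFY$ is bijective, and $\gExt_A^i(M,FY)=0$ for $0<i<d-1$.

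For $X$ in the second category, the Ext condition says that a sequence \eqref{eq-depth} with $n=d$ stays exact under $G$. Hence $\depth_BGX\geqslant d$. Finally, $FGX\cong X$ for every $X$.
\end{proof}

\section{Noncommutative resolutions of isolated singularities}\label{sec-res}

We begin with some known properties of AS-regular algebras. Part (1) below is the Auslander--Buchsbaum formula, proved as in \cite[Theorem 1.7]{HY}.

\begin{lemma}\label{lem-regular}
Let $B$ satisfy {\rm(H1)}.
\begin{itemize}
\item[(1)] We have $\pdim_BY+\depth_BY=d$ for $0\neq Y\in\gr B$, and likewise over $B^o$.
\item[(2)] The algebra $B$ is a balanced CM isolated singularity of dimension $d$. Its canonical module $U$ is projective on both sides.
\end{itemize}
\end{lemma}
\begin{proof}
A simple module $S$ has a finite resolution by finitely generated projective modules. So $R\gHom_B(S,Y)\cong Y\otimes^L_BR\gHom_B(S,B)$, that is,
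\[
\gExt^i_B(S,Y)\cong\Tor^B_{d-i}(Y,\gExt^d_B(S,B)).
\]
Here $\gExt^d_B(S,B)$ runs through all simple left modules. This proves (1) and the condition $\chi$, and the same argument works over $B^o$. Also $R^i\Gamma=0$ for $i>d=\gldim B$. By Theorem \ref{thm-duality}(1), $B$ is balanced CM. Its canonical module $U=B^\dagger$ is MCM on both sides, hence projective by (1).

Every object of $\qgr B$ has the form $\pi X$ with $X\in\gr B$ torsion-free, and then $\pdim_BX\leqslant d-1$ by (1). In \eqref{eq-les} we may take $Q^\bullet$ of length at most $d$. It follows that $\gExt^i_{\cB}(\pi X,\pi Y)=0$ for $i\geqslant d$. On the other hand, \eqref{eq-les} gives $\gExt_{\cB}^{d-1}(\pi B,\pi B)\cong R^d\Gamma_B(B)\neq0$. Thus $\gldim(\qgr B)=d-1$, and similarly for $B^o$.
\end{proof}

\begin{theorem}\label{thm-CM}
Under Hypothesis \ref{hyp}, $A$ is a balanced CM isolated singularity of dimension $d$, with canonical module $\Omega=M'\otimes_BU\otimes_BM$. It is AS-Gorenstein if and only if $\Omega$ is projective over $A$, if and only if $\Omega$ is projective over $A^o$.
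\end{theorem}
\begin{proof}
By Lemmas \ref{lem-functors}(2) and \ref{lem-regular}, $\gldim(\qgr A)=d-1$. Lemma \ref{lem-functors}(4) gives
\[
R^q\Gamma_A(X)\cong F(R^q\Gamma_B(TX)).
\]
This vanishes for $q>d$, and also for $q<d$ when $X=A$. If $X\in\gr A$, it is bounded above by local duality over $B$. The spectral sequence
\[
\gExt_A^p(A/J,R^q\Gamma_A(X))\Rightarrow\gExt_A^{p+q}(A/J,X)
\]
then shows that each $\gExt^i_A(A/J,X)$ is bounded above, hence finite-dimensional. So $A$ satisfies $\chi$. All of this holds for $A^o$ too. By Theorem \ref{thm-duality}(1), $A$ is a balanced CM isolated singularity of dimension $d$.

The isomorphism of Lemma \ref{lem-functors}(4) is natural, so for $Y=M'$ it respects the left action of $A$. Since $M'_B$ and ${}_BM$ are mutually dual finitely generated projective modules, we get bimodule isomorphisms
\[
D(R^d\Gamma_A(A))\cong D\bigl(M'\otimes_BR^d\Gamma_B(B)\otimes_BM\bigr)\cong M'\otimes_BU\otimes_BM.
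\]
The last assertion is Proposition \ref{prop-Gor}.
\end{proof}

\begin{theorem}\label{thm-CT}
Under Hypothesis \ref{hyp}, the modules $M_A$ and ${}_AM'$ are $(d-1)$-cluster tilting.
\end{theorem}
\begin{proof}
Proposition \ref{prop-depth}, applied to $Y=B$, shows that $M$ is MCM and that $\add_AM\subseteq M^\perp$. Conversely, let $X\in M^\perp$. Then $\depth_BGX\geqslant d$. The image $Y$ of $TX\cong TFGX\to GX$ is finitely generated, and $GX/Y$ is torsion by \eqref{eq-units}. As $GX$ is torsion-free, $GX/Y$ embeds in $R^1\Gamma_B(Y)$, which is bounded above. So $GX/Y$ is finite-dimensional and $GX\in\gr B$. By Lemma \ref{lem-regular}(1), $GX$ is projective, and hence $X\cong FGX\in\add_AM$. This proves that $M^\perp=\add_AM$. By symmetry, $(M')^\perp=\add_{A^o}M'$.

By \eqref{eq-dagger} and Lemma \ref{lem-functors}(4),
\[
M^\dagger\cong D(R^d\Gamma_B(B)\otimes_BM)\cong M'\otimes_BU.
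\]
This module lies in $\add_{A^o}M'$ because ${}_BU$ is projective. Symmetrically $(M')^\dagger\in\add_AM$, so $\add_{A^o}M^\dagger=\add_{A^o}M'$. For $X\in\MCM A$, \eqref{eq-dagger} now gives
\[
X\in{}^\perp M\iff X^\dagger\in(M^\dagger)^\perp=(M')^\perp=\add_{A^o}M^\dagger\iff X\in\add_AM.
\]
Thus $M_A$ is $(d-1)$-cluster tilting, and by symmetry so is ${}_AM'$.
\end{proof}

\begin{theorem}\label{thm-hyp}
Hypothesis \ref{hyp} holds exactly when $A$ is a noetherian noncommutative projective coordinate ring and $B$ is a noncommutative resolution of $A$ given by $(M,M')$.
\end{theorem}
\begin{proof}
Assume Hypothesis \ref{hyp}. We saw in the proof of Theorem \ref{thm-CM} that $A$ satisfies $\chi$ and has depth $d\geqslant2$. Lemma \ref{lem-functors} gives the finiteness conditions and (R2). Condition (R3) and the first two isomorphisms of (R1) are (H2). The rest of (R1) is Proposition \ref{prop-depth} for $Y=B$ and $Y=M'$.

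Conversely, let $B$ be a resolution given by $(M,M')$. Then (H2) holds. The dimension of $B$ is the depth of the nonzero projective module $M'$, so (H1) holds. By \eqref{eq-units}, which does not depend on (H3), $F$ kills the cokernel of $TFB=M\otimes_AM'\to B$. By (R2) this cokernel is zero in $\qgr B$, which is (H3).
\end{proof}

This completes the proof of Theorem \ref{main1}. We turn to Theorem \ref{main2}.

\begin{theorem}\label{thm-converse}
Let $A$ be a balanced CM isolated singularity of dimension $d\geqslant2$. For $M\in\MCM A$, put $B=\gEnd_A(M)$ and $M'=\gHom_A(M,A)$. Then $M$ is $(d-1)$-cluster tilting if and only if $B$ is a noncommutative resolution of $A$ given by $(M,M')$. In that case $B$ is noetherian and AS-regular of dimension $d$, and ${}_AM'$, $M^\dagger$ and $(M')^\dagger$ are also $(d-1)$-cluster tilting.
\end{theorem}
\begin{proof}
If $B$ is such a resolution, then Hypothesis \ref{hyp} holds by Theorem \ref{thm-hyp}. The dimension of $B$ is $\depth_AA=d$ by Theorem \ref{thm-CM}. The four modules are cluster tilting by Theorem \ref{thm-CT} and \eqref{eq-dagger}.

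Conversely, let $M$ be $(d-1)$-cluster tilting. By Theorem \ref{thm-hyp}, it suffices to verify Hypothesis \ref{hyp}. The $A^o$-module $M^\dagger$ is also $(d-1)$-cluster tilting, with endomorphism ring $B^o$. So whatever we prove for $(A,M,B)$ holds for $(A^o,M^\dagger,B^o)$.

\emph{Step 1: {\rm(H2)} and {\rm(H3)}.} We have $A\in{}^\perp M=\add_AM$. The equivalence $\gHom_A(M,-)\colon\add_AM\to\add_BB$ shows that $M'_B$ is finitely generated and projective, with $\gEnd_B(M')=A$ and $\gHom_B(M',B)=M$. By Proposition \ref{prop-finite}(3), $B$ is noetherian and commonly graded. Proposition \ref{prop-finite}(1) with $L=N=M$ is (H3). Hence Section \ref{sec-equiv} applies.

\emph{Step 2: depth and global dimension.} Since $M\in M^\perp$, Proposition \ref{prop-depth} shows that $B=GM$ has depth at least $d$. So the $d$-th syzygy $Y$ of any finitely generated $B$-module has depth at least $d$. By the same proposition, $FY\in M^\perp=\add_AM$, and so $Y\cong GFY$ is projective. Thus $\gldim B\leqslant d$. In particular, $\gExt^i_B(V,B)=0$ for $i\neq d$ and every finite-dimensional module $V$.

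\emph{Step 3: the AS condition.} Since $\gExt_A^i(M,\Omega)=0$ for $i>0$, the functor $G$ takes an injective resolution of $\Omega$ to an injective resolution of $G\Omega=M^\dagger$. Moreover, $M^\dagger$ is a finitely generated projective $B$-module, because $\Omega\in M^\perp=\add_AM$. For finite-dimensional $V$ we obtain
\[
M^\dagger\otimes_B\gExt^d_B(V,B)\cong\gExt^d_B(V,M^\dagger)\cong\gExt^d_A(FV,\Omega)\cong D(FV),
\]
and this space is finite-dimensional. By Lemma \ref{lem-functors}(2) for $(A^o,M^\dagger,B^o)$, the functor $M^\dagger\otimes_B-$ induces an equivalence $\qgr B^o\to\qgr A^o$. So the finitely generated left module $\gExt_B^d(V,B)$ is itself finite-dimensional.

The same conclusions hold over $B^o$. By biduality for perfect complexes, $\gExt_B^d(-,B)$ and $\gExt^d_{B^o}(-,B)$ are therefore quasi-inverse dualities between the finite-dimensional right and left modules. In particular, they give a bijection between the simple modules. Since they are nonzero, the injective and global dimensions of $B$ equal $d$ on both sides. This proves (H1).
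\end{proof}

\appendix
\section{Local duality for commonly graded algebras}\label{app}

We prove Theorem \ref{thm-duality} by the arguments of \cite{V1} and \cite{Ye}. Nothing here is new; the purpose is to confirm that the grading need not be connected.

\begin{proof}[Proof of Theorem \ref{thm-duality}]
(1) Put $W=R^d\Gamma_A(A)$ and $\Omega=DW$. The torsion module $W_A$ has finite-dimensional socle $\gExt^d_A(A/J,A)$, so it embeds in a finite sum of shifts of $DA$. Hence $W$ is bounded above and ${}_A\Omega$ is finitely generated.

Let $Q^\bullet$ be an injective resolution of the bimodule $A$. Each $\Gamma_AQ^i$ is the directed union of the injective left modules $\gHom_A(A/J^n,Q^i)$, so it is injective on the left. The only cohomology of $\Gamma_AQ^\bullet$ is $W$, which is bounded above and hence torsion on the left. Thus $\Gamma_{A^o}\Gamma_AQ^\bullet\to\Gamma_AQ^\bullet$ is a quasi-isomorphism. Since $\Gamma_{A^o}\Gamma_A=\Gamma_A\Gamma_{A^o}$, symmetry gives a bimodule isomorphism $W\cong R^d\Gamma_{A^o}(A)$. So $\Omega$ is finitely generated on both sides, and it suffices to check the remaining axioms on the right.

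On $\gr A$, the functors $R^{d-i}\Gamma_A$ with $i\geqslant0$ form a homological $\delta$-functor that vanishes on projective modules for $i>0$. Hence $R^{d-i}\Gamma_A(X)\cong\Tor_i^A(X,W)$, and dually $D(R^{d-i}\Gamma_A(X))\cong\gExt^i_A(X,\Omega)$. In particular, $\Omega_A$ has injective dimension at most $d$. Taking $X=A/J^n$ and passing to the limit gives $R\Gamma_A(\Omega[d])\cong DA$ as bimodules. Taking $X=\Omega$ then shows that $\gExt^i_A(\Omega,\Omega)=0$ for $i>0$, and that $\gEnd_A(\Omega)$ has the same Hilbert series as $A$. The map $A\to\gEnd_A(\Omega)$ is injective, because $A$ acts faithfully on $R^d\Gamma_A(\Omega)\cong DA$. So it is bijective.

(2) The biduality map is an isomorphism for $A$. Since $\Omega$ has finite injective dimension on both sides, free resolutions show that it is an isomorphism on $\D^b(\gr A)$, and likewise on $\D^b(\gr A^o)$. For a bounded below complex $X$, applying $R\Gamma_A$ gives a natural morphism of complexes of left modules
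\[
R\gHom_A(X,\Omega[d])\to R\gHom_A(R\Gamma_A(X),DA)\cong D(R\Gamma_A(X)).
\]
For $X=\Omega[d]$ it is the isomorphism $A\to\gEnd_A(DA)$. So it is an isomorphism for every bounded complex with terms in $\add_A\Omega$. There is a constant $c$ such that both sides send complexes in cohomological degrees $\geqslant n$ to complexes with cohomology in degrees $\leqslant c-n$. By truncation, the morphism is an isomorphism for every bounded below complex with terms in $\add_A\Omega$. Each $X\in\gr A$ is quasi-isomorphic to such a complex, namely $\gHom_{A^o}(P^\bullet,\Omega)$, where $P^\bullet$ resolves $R\gHom_A(X,\Omega)$ by finitely generated free modules.
\end{proof}

\end{document}
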